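\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}

\begin{document}

\title[Toric manifolds and quasitoric homotopy types]{Toric manifolds which are not homotopy equivalent to quasitoric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57S12, Secondary 14M25, 52B05}
\keywords{fan, toric manifold, quasitoric manifold, cohomology ring}

\begin{abstract}
In every complex dimension $n \geq 4$, we prove that there are toric manifolds which are not homotopy equivalent to any quasitoric manifold. They occur for every Picard number above an absolute constant, and cohomology with coefficients in any prescribed field can be used to detect them. Moreover, for fixed $n \geq 4$ and growing Picard number, almost all orbit spaces and almost all mod $p$ cohomology rings of toric manifolds do not come from quasitoric manifolds.
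\end{abstract}

\maketitle

\section{Introduction}

By a {\it toric manifold} of complex dimension $n$ we mean the toric variety $X$ of a non-singular complete fan in $\R^n$. The underlying simplicial complex $K_X$ of the fan is an $(n-1)$-sphere with $n+\rho$ vertices, where $\rho=b_2(X)$ is the {\it Picard number}. It is dual to the face structure of the orbit space $X/(S^1)^n$. A {\it quasitoric manifold} \cite{DJ} is a closed $2n$-manifold carrying a locally standard $(S^1)^n$-action with a simple polytope as orbit space. For $X$ with its natural action to be quasitoric, $K_X$ must be {\it polytopal}, that is, isomorphic to the boundary of a simplicial polytope.

All toric manifolds with $n \leq 3$ are quasitoric. Building on an idea of Civan \cite{C}, Suyama \cite{S} found infinitely many $X$ with non-polytopal $K_X$ for each $n \geq 4$. Further examples come from Bier spheres of high dimension \cite{LTZ,FL}. These results concern the given torus action. They leave open whether the underlying manifolds are quasitoric for some other action, because a manifold does not determine its orbit space. For instance, blowing up $\CP^n$ successively at a given number of fixed points produces many orbit spaces but only one diffeomorphism type.

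Our aim is to remove the action from Suyama's theorem, and to show that the phenomenon is typical. Put
\[
\alpha(n)=\begin{cases} (n-1)/2 & \text{if $n$ is odd},\\ n/2-1+2/n & \text{if $n$ is even}.\end{cases}
\]
Thus $\alpha(4)=3/2$, $\alpha(5)=2$, and $\alpha(n)>2$ for $n \geq 6$. Isomorphisms of cohomology rings are isomorphisms of graded algebras.

\begin{theorem}\label{main}
For each $n \geq 4$ there is $c>0$ with the following property. Let $\F$ be any field, and let $\rho$ be sufficiently large in terms of $n$. Then there are at least $2^{c\rho^{\alpha(n)}}$ toric manifolds $X$ of complex dimension $n$ and Picard number $\rho$ such that:
\begin{enumerate}
\item No quasitoric manifold $M$ satisfies $H^*(M;\F) \cong H^*(X;\F)$. In particular, $X$ is not homotopy equivalent to a quasitoric manifold.
\item The rings $H^*(X;\F)$ are pairwise non-isomorphic.
\item The spheres $K_X$ are non-polytopal and pairwise non-isomorphic.
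\end{enumerate}
\end{theorem}

For $\F=\mathbb{Q}$, the proof also excludes the cohomology rings of all projective simplicial toric varieties. The range $n \geq 4$ is optimal. So is the exponent $\alpha(n)$ for odd $n$, since there are only $2^{O(m^{\lfloor n/2 \rfloor}\log m)}$ simplicial $(n-1)$-spheres with $m$ vertices \cite{K}.

\begin{cor}\label{almost all}
Fix $n \geq 4$, a prime $p$ and a field $\F$. Let $X$ range over all toric manifolds of complex dimension $n$ and Picard number $\rho$. There is $c'>0$ such that each of the following proportions is at most $2^{-c'\rho^{\alpha(n)}}$ for large $\rho$:
\begin{enumerate}
\item among the isomorphism classes of the spheres $K_X$, the proportion of polytopal ones;
\item among the isomorphism classes of the rings $H^*(X;\Z/p)$, the proportion realized by quasitoric manifolds;
\item if $n \geq 6$, among the isomorphism classes of the spheres $K_X$, the proportion which support at least one toric manifold with the $\F$-cohomology ring of a quasitoric manifold.
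\end{enumerate}
\end{cor}

For existence alone, the Picard number need not grow with the dimension.

\begin{theorem}\label{uniform}
There is an absolute constant $\rho_0$ such that for every field $\F$, every $n \geq 4$ and every $\rho \geq \rho_0$, some toric manifold of complex dimension $n$ and Picard number $\rho$ satisfies {\rm (1)} of Theorem \ref{main}.
\end{theorem}

The proofs are by counting, so they do not single out an individual example. We do not determine the least $\rho_0$, the optimal exponent for even $n$, or whether Corollary \ref{almost all} (3) holds for $n=4,5$.

The strategy of constructing more spheres than there are polytopes is due to Kalai \cite{K}, and it also underlies \cite{LTZ,FL}. For even $n$, Nevo, Santos and Wilson \cite{NSW} obtained the exponent $\alpha(n)$ for complete simplicial fans, with no condition of non-singularity, by coning off star-shaped holes in a join of paths. We follow their scheme, choosing the rays and the holes so that all cones are non-singular. The second step is to blow up points and curves in such a way that the cohomology ring nearly determines the sphere. The question of recovering the combinatorics from the ring was studied for polytopes in \cite{CPS}. We need only a bound on the number of possibilities, and we derive it from the zero-pattern theorem of \cite{RBG}.

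Section 2 constructs the fans, and Section 3 treats the cohomology of the blow-ups. Section 4 contains the proofs of the three statements above. All implicit constants depend only on $n$.

\section{Many non-singular fans}

\begin{prop}\label{fans}
Let $n \geq 4$. There is $c_1>0$ such that for all large $N$ there are at least $2^{c_1N^{\alpha(n)}}$ distinct simplicial complexes, on a common set of at most $N$ vertices, which underlie non-singular complete fans in $\R^n$.
\end{prop}

Fix integers $k \geq 2$, $L \geq 3$ and $D \geq 1$. Take a non-singular complete fan in $\R^2$ with $L$ two-dimensional cones, which we call {\it sectors}. In a sector with primitive generators $u,u'$, put
\[
w=u+u', \qquad u_i=u+iw \quad (0 \leq i \leq D),
\]
and subdivide the sector by the consecutive rays $u_0,\ldots,u_D,w,u'$. This gives a non-singular complete fan $\Gamma$ with $L(D+2)$ rays. For each sector define functions on $\R^2$ by
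\[
h_i(au+bw)=\min(b-ia,\ b+a) \qquad (0 \leq i \leq D).
\]
Then $\{h_i \geq 0\}$ is the cone spanned by $u_i$ and $u'$, the set $\{h_i=0\}$ is its boundary, and $h_i(x+tw)=h_i(x)+t$.

A {\it block} is a product $B \subset \R^{2k}$ of $k$ sectors. We use the above notation in each of its factors and put $W=(w,\ldots,w)$. Call $U \subset \{0,\ldots,D\}^k$ {\it admissible} if it is closed upwards in the componentwise order and contains every tuple with an entry equal to $D$. The coordinate sum takes at most $kD$ values on $\{0,\ldots,D-1\}^k$, so this set has an antichain of size at least $D^{k-1}/k$. Different subsets of the antichain generate different admissible sets. Hence there are at least $2^{D^{k-1}/k}$ admissible sets.

For a block $B$ and an admissible set $U$, put
\[
h_U(x_1,\ldots,x_k)=\max_{(i_1,\ldots,i_k) \in U}\ \min_{1 \leq j \leq k} h_{i_j}(x_j), \qquad G_U=\{h_U=0\}.
\]
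The set $\{h_U \geq 0\}$ lies in $B$, and $\{h_U>0\}$ lies in the interior of $B$. The sign of $h_U$ is constant on the relative interior of each cone of the product fan $\Gamma^k$, because this holds for each $h_{i_j}(x_j)$. In particular, $G_U$ is a union of cones of $\Gamma^k$.

\begin{lemma}\label{cone}
Choose an admissible set $U$ for every block. In each block, remove the cones of $\Gamma^k$ on whose relative interiors $h_U$ is positive, and add the cones $\tau+\R_{\geq 0}W$ for all $\tau \in \Gamma^k$ contained in $G_U$. The result is a non-singular complete fan. Its rays are those of $\Gamma^k$ and one new ray for each block.
\end{lemma}

\begin{proof}
Since $h_U(x+tW)=h_U(x)+t$, the map
\begin{equation}\label{flow}
G_U \times \R_{>0} \longrightarrow \{h_U>0\}, \qquad (x,t) \longmapsto x+tW
\end{equation}
is bijective. So the relative interiors of the added cones partition $\{h_U>0\}$. No block meets the interior of another one. Therefore the new collection is closed under taking faces, and the relative interiors of its cones partition $\R^{2k}$. Hence it is a complete fan.

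Let $x$ be a relative interior point of a cone $\tau \subset G_U$. Then $h_i(x_j)=0$ for some $i$ and $j$, so the $j$-th factor of $\tau$ is $\{0\}$ or one of the rays $u_i,u'$. Thus one of the integral linear forms $b-ia$, $b+a$ on the $j$-th factor vanishes on $\tau$. It takes the value $1$ on $W$. As $\tau$ is non-singular, so is $\tau+\R_{\geq 0}W$.

Finally, a point on a ray of $\Gamma^k$ has a zero component $x_j$, since $k \geq 2$. There $h_U \leq 0$, so no ray is removed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{fans}]
For $I \in \{0,\ldots,D-1\}^k$, the function $h_U$ is positive on the interior of $\prod_j \operatorname{cone}(u_{i_j},u_{i_j+1})$ exactly when $I \in U$. So $U$ is determined by the set of removed cones.

{\it The case $n=2k$.} Take $D=L^{k-1}$. There are $L^k$ blocks, so Lemma \ref{cone} gives at least
\[
2^{L^kD^{k-1}/k}=2^{(L^k)^{\alpha(n)}/k}
\]
distinct fans on the same $kL(D+2)+L^k \leq (3k+1)L^k$ rays. Choose the largest $L$ with $(3k+1)L^k \leq N$.

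{\it The case $n=2k-1$.} Fix one block $B$. The star of $W$ projects to a non-singular complete fan in $\R^{2k}/\R W$, whose underlying complex is formed by the cones in $G_U$. All $k(D+3)$ rays of $\Gamma^k$ in $B$ lie in $G_U$: for a ray in the $j$-th factor, use the tuple with $i_j=0$ and all other entries $D$. So the vertex set does not depend on $U$. The complex determines $G_U$, and hence $U$ by (\ref{flow}). We obtain at least $2^{D^{k-1}/k}$ complexes, and $k-1=\alpha(n)$. Choose the largest $D$ with $k(D+3) \leq N$.
\end{proof}

\section{Cohomology rings of blow-ups}

Fix $n \geq 4$ and a field $\F$. Cohomology has coefficients in $\F$, and we give $H^{2i}$ degree $i$.

Let $K$ be the underlying complex of a complete simplicial fan in $\R^n$ with $m=n+\rho$ rays. A {\it reduction} of $K$ is a finite-dimensional quotient
\[
A=\F[K]/(\theta_1,\ldots,\theta_n)
\]
of its Stanley--Reisner ring by $n$ linear forms. Write $y_j \in A^1$ for the class of the vertex $j$, and $y_\tau=\prod_{j \in \tau}y_j$. We use the following standard facts (see \cite{BP}).
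\begin{itemize}
\item The $\theta_i$ form a regular sequence, and $A$ satisfies Poincar\'e duality with top degree $n$.
\item The classes of the $\rho$ vertices outside any facet form a basis of $A^1$.
\item We have $y_\tau \neq 0$ if and only if $\tau$ is a face.
\item For a toric manifold $X$, the ring $H^*(X)$ is a reduction of $K_X$, the vertex classes being those of the invariant prime divisors.
\end{itemize}
Call a graded algebra {\it polytopal} if it is isomorphic to a reduction of a polytopal sphere. The cohomology ring of a quasitoric manifold is polytopal \cite{DJ}, and so is the rational cohomology ring of a projective simplicial toric variety \cite{BP}.

\medskip
{\it The blow-ups.}
Let $X$ be a toric manifold of Picard number $r$. It has a set $\mathcal{C}$ of $r$ invariant curves which form a basis of $H_2(X;\Z)$. Indeed, order the maximal cones so that each one after the first shares a wall with an earlier one. Each of the $r$ rays outside the first cone first appears opposite such a wall. The curve of that wall has intersection number $1$ with the divisor of this ray, and $0$ with the divisors of all later rays. So the intersection matrix is unitriangular.

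Let $Q$ be any set of fixed points containing both fixed points of every curve in $\mathcal{C}$. Blow up the points of $Q$. The strict transforms of the curves in $\mathcal{C}$ are now pairwise disjoint; blow them up as well. We call the resulting toric manifold $Y$ {\it marked}. Its Picard number is $2r+|Q|$.

For $s \in Q \sqcup \mathcal{C}$, let $E_s \subset Y$ be the exceptional prime divisor and $e_s$ its class. Then
\[
H^2(Y)=H^2(X) \oplus \bigoplus_s \F e_s .
\]
For $q \in Q$, the divisor $E_q$ is $\CP^{n-1}$ blown up in at most $n$ fixed points. Let $P_q \subset E_q$ be a general hyperplane. For $C \in \mathcal{C}$, the divisor $E_C$ is a $\CP^{n-2}$-bundle over $\CP^1$. Let $P_C$ be a fiber. In both cases $P_s \cong \CP^{n-2}$ and $b_2(E_s) \leq n+1$. Thus $E_s$ meets at most $2n+1$ invariant prime divisors, itself included. The Poincar\'e duals of the $P_s$ are
\begin{equation}\label{planes}
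[P_q]=-e_q^2, \qquad [P_C]=e_Ce_q \quad (q \in C \cap Q).
\end{equation}
Let $t_s \colon H^2(Y) \to \F$ be evaluation on a line in $P_s$. Then $-t_s(z)$ is the coefficient of $e_s$ in $z$. Let $\int$ be any non-zero linear form on $H^{2n}(Y)$, and put
\[
\gamma_C(z)=\int ze_C^{n-1}.
\]
On $H^2(X)$, the form $\gamma_C$ is a non-zero multiple of evaluation on $C$. Hence
\begin{equation}\label{separate}
\text{a class $z \in H^2(Y)$ is determined by the values $t_s(z)$ and $\gamma_C(z)$.}
\end{equation}

The next two lemmas show that $t_s$ and $e_C$ have short descriptions in every presentation of the ring.

\begin{lemma}\label{sparse}
Suppose that $H^*(Y)$ is identified with a reduction of some $K$, with vertex classes $y_j$. Then for each $s$ the set $T=\{j \mid t_s(y_j) \neq 0\}$ has at most $8n+4$ elements.
\end{lemma}

\begin{proof}
Multiplication by $e_s$ factors through restriction to $E_s$. So there is a set $J$ of at most $n+1$ vertices such that the classes $e_sy_j$ $(j \in J)$ span $e_sH^2(Y)$. This space contains $[P_s]$ by (\ref{planes}).

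Let $\tau \subset T \setminus J$ have $n-2$ elements. The value of $y_\tau$ on $P_s$ is $\prod_{i \in \tau}t_s(y_i) \neq 0$. Hence $e_sy_jy_\tau \neq 0$ for some $j \in J$, and $\tau \cup \{j\}$ is a face of $K$.

We may assume $|T \setminus J| \geq n-4$. Fix $\tau_0 \subset T \setminus J$ with $n-4$ elements, and let $a$ be the number of remaining elements of $T \setminus J$. Any two of these span an edge in the link of a face $\tau_0 \cup \{j\}$ with $j \in J$. Such a link is a $2$-sphere, so its graph is planar. Thus $\binom{a}{2} \leq 3a(n+1)$, which gives $a \leq 6n+7$ and
\[
|T| \leq (6n+7)+(n-4)+(n+1)=8n+4. \qedhere
\]
\end{proof}

\begin{lemma}\label{kernel}
For $C \in \mathcal{C}$, the space
\[
Z_C=\{z \in H^2(Y) \mid zab=0 \text{ for all } a,b \in \ker t_C\}
\]
contains $e_C$ and has dimension at most $2$.
\end{lemma}

\begin{proof}
Elements of $\ker t_C$ restrict on $E_C$ to multiples of the fiber class, whose square is zero. So $e_C \in Z_C$.

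Let $z \in Z_C$ and $s \neq C$. Then $ze_s^2=0$, since $e_s \in \ker t_C$. A line in $P_s$ has class $\pm[P_s]e_s^{n-3}$. This is divisible by $e_s^2$, by (\ref{planes}) and because $n \geq 4$. Hence $t_s(z)=0$. It follows that $z=z_0+\beta e_C$ with $z_0 \in H^2(X)$ and $\beta \in \F$. For $C' \neq C$ we have $e_Ce_{C'}=0$, so $\gamma_{C'}(z_0)=\gamma_{C'}(z)=0$. As $\mathcal{C}$ is a basis of $H_2(X)$, this confines $z_0$ to a one-dimensional space.
\end{proof}

{\it Counting.}
Let $\widetilde{\F}$ be the field obtained by adjoining countably many indeterminates to $\F$, and let $\Xi \subset \F^N$. Say that a function $\Xi \to \F$ has {\it degree at most $d$} if it equals $f/g$, where $f,g$ are polynomials over $\widetilde{\F}$ of degree at most $d$ and $g$ has no zero on $\Xi$.

\begin{lemma}\label{patterns}
\begin{enumerate}
\item Suppose that a finite inhomogeneous linear system in $v$ unknowns has coefficients and constant terms of degree at most $d$, and has a unique solution at each point of $\Xi$. Then the coordinates of the solution have degree at most $v(v+1)d$.
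\item If $\varphi_1,\ldots,\varphi_l$ have degree at most $d$, then at most $(ld+1)^N$ sets occur as $\{i \mid \varphi_i(\xi) \neq 0\}$ with $\xi \in \Xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearing denominators in each equation gives a system $Mz=b$ with polynomial entries of degree at most $(v+1)d$. Let $R$ be a matrix with $v$ rows whose entries are distinct indeterminates of $\widetilde{\F}$ not used so far. For $\xi \in \Xi$ the matrix $M(\xi)$ has rank $v$, so $RM(\xi)$ is invertible. Apply Cramer's rule to $RMz=Rb$.

(2) By \cite[Theorem 1.1]{RBG}, any $l$ polynomials of degree at most $d$ in $N$ variables over a field have at most $\binom{ld+N}{N} \leq (ld+1)^N$ zero patterns. Apply this to the numerators.
\end{proof}

\begin{prop}\label{few}
Let $K$ underlie a complete simplicial fan in $\R^n$ with $m$ rays. Consider the toric manifolds $Y$ such that $H^*(Y)$ is isomorphic to some reduction of $K$.
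\begin{enumerate}
\item They give at most $m^{O(m^2)}$ isomorphism classes of spheres $K_Y$.
\item The marked ones give at most $m^{O(m)}$ isomorphism classes.
\end{enumerate}
\end{prop}

\begin{proof}
Every such $Y$ has complex dimension $n$ and Picard number $\rho=m-n$. For each $Y$, fix an identification of $H^*(Y)$ with a reduction $A$ of $K$, and let $x_1,\ldots,x_m \in A^1$ be the vertex classes of $K_Y$. Fix a facet $\sigma_0$ of $K$, and use coordinates on $A^1$ with respect to the classes $y_1,\ldots,y_\rho$ of the vertices outside $\sigma_0$.

We regard the $n\rho$ coordinates of the other $n$ vertex classes of $K$ as parameters. Normalize $\int$ by $\int y_{\sigma_0}=1$. As a linear form on the polynomials of degree $n$ in $y_1,\ldots,y_\rho$, it is uniquely determined by this equation and by its vanishing on the multiples of $y_\tau$ for all non-faces $\tau$. By Lemma \ref{patterns} (1), its values on monomials are functions of degree $m^{O(1)}$ of the parameters. Here and below, $\Xi$ is the set of parameter values which actually occur. The facets of $K_Y$ are the $n$-element sets $\sigma$ with
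\begin{equation}\label{facets}
\int \prod_{i \in \sigma}x_i \neq 0 .
\end{equation}

(1) Add the $m\rho$ coordinates of the $x_i$ to the parameters, and apply Lemma \ref{patterns} (2) to the $\binom{m}{n}$ functions in (\ref{facets}).

(2) We now use fewer parameters. Number the elements of $Q$ and $\mathcal{C}$, of which there are at most $m$ in total. Record $|Q|$, $|\mathcal{C}|$ and the following data:
\begin{itemize}
\item[(a)] for each $s$, the non-zero values $t_s(y_j)$, of which there are at most $8n+4$ by Lemma \ref{sparse};
\item[(b)] for each $C$, two coordinates of $e_C$ which determine it within $Z_C$, as is possible by Lemma \ref{kernel};
\item[(c)] for each $s$ the non-zero values $t_s(x_i)$, and for each $C$ the non-zero values $\gamma_C(x_i)$.
\end{itemize}
Each form in (c) has at most $2n+1$ non-zero values, since it vanishes on divisors disjoint from the corresponding exceptional divisor. So we have recorded $O(m)$ values, and there are $m^{O(m)}$ choices for their positions. Fix the positions and add the values to the parameters. There are then $O(m)$ parameters.

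The space $\ker t_C$ is spanned by the elements $t_C(y_i)y_j-t_C(y_j)y_i$. By Poincar\'e duality, $Z_C$ is defined by the linear equations $\int zab\mu=0$, where $a,b$ run over these elements and $\mu$ over the monomials of degree $n-3$. Together with (b), these equations have the unique solution $z=e_C$. By Lemma \ref{patterns} (1), the coordinates of $e_C$ have degree $m^{O(1)}$ in the parameters. The same is then true of the coefficients of $\gamma_C$.

By (\ref{separate}), the data (c) give a linear system with the unique solution $x_i$. Hence the coordinates of $x_i$, and the functions in (\ref{facets}), have degree $m^{O(1)}$ as well. Lemma \ref{patterns} (2) leaves $m^{O(m)}$ possibilities for $K_Y$.
\end{proof}

\section{Proof of Theorem \ref{main} and its consequences}

We use the theorem of Goodman and Pollack \cite{GP} that there are at most $m^{n(n+1)m}$ polytopal $(n-1)$-spheres with $m$ vertices. Put $m=n+\rho$.

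\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{fans} with $N=\lfloor \rho/20 \rfloor$. Blow up each of the resulting toric manifolds successively at fixed points until its Picard number is $r=\lfloor \rho/4 \rfloor$. Each step adds $n-1 \geq 3$ fixed points. So for large $\rho$ there are at least $3(r-N) \geq \rho-2r$ fixed points. Since $\rho-2r \geq 2r$, we can choose $\mathcal{C}$ and $Q$ as in Section 3 with $|Q|=\rho-2r$. This gives a marked toric manifold $Y$ of Picard number $\rho$.

The sphere $K_Y$ arises from the initial complex by at most $m$ stellar subdivisions. Label the new vertices in the order of their creation. The initial complex can be recovered from the labeled complex $K_Y$ and the list of subdivided faces. There are $m^{O(m)}$ such lists and $m!$ labelings. Hence we obtain a family of at least
\[
2^{c_1N^{\alpha(n)}}m^{-O(m)}
\]
marked toric manifolds with pairwise non-isomorphic spheres.

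If $H^*(Y)$ is polytopal, it is a reduction of a polytopal $(n-1)$-sphere with $m$ vertices. By the Goodman--Pollack bound and Proposition \ref{few} (2), this happens for at most $m^{O(m)}$ members of the family. Discard them. The remaining members satisfy (1) and (3).

By Proposition \ref{few} (2) with $K=K_Y$, each ring $H^*(Y)$ occurs for at most $m^{O(m)}$ members. Keep one member for each ring, so that (2) holds. Since $\alpha(n)>1$, at least $2^{c\rho^{\alpha(n)}}$ members remain for large $\rho$. None of the constants depends on $\F$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{almost all}]
By Theorem \ref{main}, each denominator is at least $2^{c\rho^{\alpha(n)}}$. The numerator in (1) is at most $m^{n(n+1)m}$. A sphere has at most $p^{nm}$ reductions over $\Z/p$, so the numerator in (2) is at most $p^{nm}m^{n(n+1)m}$. The numerator in (3) is at most $m^{O(m^2)}$ by Proposition \ref{few} (1), and $\alpha(n)>2$ for $n \geq 6$.
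\end{proof}

For Theorem \ref{uniform} we raise the dimension by multiplying with a single projective space.

\begin{lemma}\label{product}
Let $X$ be a toric manifold of complex dimension $4$, and let $d \geq 5$. If $H^*(X \times \CP^d)$ is polytopal, then so is $H^*(X)$.
\end{lemma}

\begin{proof}
Write $H^*(X)=S/I$, where $S$ is the symmetric algebra of $H^2(X)$. The ideal $I$ contains all forms of degree $5$, so it is generated in degrees at most $5$. We have
\[
H^*(X \times \CP^d)=S[t]/J, \qquad J=IS[t]+(t^{d+1}).
\]
Suppose that this is a reduction of a polytopal sphere $K$, with vertex classes $y_j=a_j+b_jt$, where $a_j \in H^2(X)$ and $b_j \in \F$. A reduction is a quotient by a regular sequence of linear forms. Hence the products $y_\tau$ over the minimal non-faces $\tau$ form a minimal generating set of $J$. Those with $|\tau| \leq d$ therefore generate $IS[t]$, and there is exactly one further minimal non-face $\beta$, of size $d+1$.

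Let $\tau \neq \beta$ be a minimal non-face. The leading coefficient of $y_\tau$, as a polynomial in $t$, lies in $I$. It is a non-zero multiple of $y_{\tau'}$, where $\tau'=\{j \in \tau \mid b_j=0\}$. So $\tau'$ is a non-face, and $\tau'=\tau$. On the other hand, $y_\beta$ is a non-zero multiple of $t^{d+1}$ modulo $IS[t]$, so $b_j \neq 0$ for all $j \in \beta$.

Thus $\beta$ is disjoint from all other minimal non-faces, and $K$ is a join $K' * \partial\beta$. Here $K'$ is the link of a face of $K$, so it is a polytopal $3$-sphere. It has $b_2(X)+4$ vertices. Every vertex of $K'$ lies in a minimal non-face, so its class lies in $H^2(X)$. The products over the minimal non-faces of $K'$ generate $I$. Since $S/I$ is finite-dimensional, the vertex classes of $K'$ span $H^2(X)$. Hence $S/I$ is a reduction of $K'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
By the proof of Theorem \ref{main}, there is $\rho_1$, independent of $\F$, such that toric manifolds with non-polytopal cohomology ring exist for $4 \leq n \leq 8$ and all $\rho \geq \rho_1$. Put $\rho_0=\rho_1+1$. For $n \geq 9$ and $\rho \geq \rho_0$, take such a manifold $X$ of complex dimension $4$ and Picard number $\rho-1$. Then $X \times \CP^{n-4}$ has complex dimension $n$ and Picard number $\rho$, and its cohomology ring is not polytopal by Lemma \ref{product}.
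\end{proof}

\end{document}
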